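\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\oo}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rank}

\title{Syzygy bundles on toric varieties: stability and lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the syzygy bundle $M_L$ of an ample line bundle $L$ on a projective toric
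variety of dimension $n$. Hering, Musta\c t\u a and Payne asked whether $M_L$ is always
semistable for some polarization. The answer is positive for $n\le2$, and we show that
it is negative for every $n\ge3$, even on smooth varieties. We then determine
asymptotically which power of $L$ is needed for stability. The bundle $M_{L^k}$ is stable
for $k\ge(1+o(1))\,n^2/\log n$, and below this threshold it can be unstable for every
polarization.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective toric variety of dimension $n$, and let $L$ be an ample
line bundle on $X$. Then $L$ is globally generated, and its \emph{syzygy bundle} $M_L$ is
defined by the exact sequence
\[
0\longrightarrow M_L\longrightarrow H^0(L)\otimes\oo_X\longrightarrow L\longrightarrow0 .
\]
It has rank $h^0(L)-1$ and determinant $L^{-1}$. Other names for it are \emph{kernel
bundle} and, on curves, \emph{dual span bundle}.

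Slope stability depends on a polarization, that is, on an ample line bundle $H$. We shall
be concerned with two conditions, of which the first implies the second:
\begin{itemize}
\item[-] $M_L$ is stable with respect to $L$;
\item[-] $M_L$ is semistable with respect to at least one polarization.
\end{itemize}
Hering, Musta\c t\u a and Payne asked whether the second condition always holds
\cite[Question 7.8]{HMP}. Ein, Lazarsfeld and Mustopa conjectured that, on any smooth
projective variety, the first one holds after replacing $L$ by a high power, and they
asked for an effective bound \cite[Problem 2.4, Conjecture 2.6]{ELM}. Rekuski \cite{Rek}
proved their conjecture, with a bound depending on the numerical invariants and the
regularity of the polarized variety.

We answer the question of Hering, Musta\c t\u a and Payne in every dimension. We also
find, for toric varieties, a bound on the power which depends on $n$ alone and is
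asymptotically sharp.

\medskip

Our first result is the following.

\begin{theorem}\label{thmA}
\begin{enumerate}
\item If $n\le2$, then $M_L$ is semistable with respect to $L$. It is stable if $n=2$.
\item For every $k\ge1$ and every $n\ge2k+1$, there are a smooth projective toric variety
of dimension $n$ and a very ample line bundle $L$ on it such that $M_{L^k}$ is unstable
with respect to every polarization.
\end{enumerate}
In particular, the question of Hering, Musta\c t\u a and Payne has a positive answer in
dimension $n$ if and only if $n\le2$.
\end{theorem}

So no fixed power works in all dimensions. Recall that $L^k$ is very ample and normally
generated for $k\ge n-1$, and satisfies property $N_p$ for $k\ge n-1+p$ \cite{HSS}. One
might therefore expect a linear bound for stability too. The correct order of growth
turns out to be almost quadratic.

\begin{theorem}\label{thmB}
Let $X$ be a projective toric variety of dimension $n\ge2$, and let $L$ be ample. Then
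$M_{L^k}$ is stable with respect to $L$ in the following cases:
\begin{enumerate}
\item $k\ge16\,n^2/\log n$;
\item $k\ge(1+\eta)\,n^2/\log n$, where $\eta>0$ and $n$ is larger than a constant
depending only on $\eta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
Let $\eta>0$, and let $n$ be larger than a constant depending only on $\eta$.
\begin{enumerate}
\item There are a projective toric variety of dimension $n$ and an ample $L$ such that
$M_{L^k}$ is unstable with respect to every polarization, for all
$2\le k\le(1-\eta)\,n^2/\log n$.
\item There are a smooth projective toric variety of dimension $n$ and a very ample $L$
such that $M_{L^k}$ is unstable with respect to $L$, for all
$1\le k\le(\frac18-\eta)\,n^2/\log n$.
\end{enumerate}
\end{theorem}

Together, these theorems give the threshold.

\begin{corollary}\label{threshold}
Let $k(n)$ be the least integer such that, for all $k\ge k(n)$ and all ample $L$ on
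projective toric varieties of dimension $n$, the bundle $M_{L^k}$ is stable with respect
to $L$. Define $k'(n)$ in the same way, requiring only semistability for some
polarization. Then
\[
k(n)\sim k'(n)\sim\frac{n^2}{\log n}\qquad(n\to\infty).
\]
\end{corollary}

By Theorem \ref{thmC}(2), no bound linear in the dimension can hold in the problem of
Ein, Lazarsfeld and Mustopa, even for very ample line bundles on smooth varieties.

To prove stability, we first reduce it to a linear stability condition on the subseries
spanned by monomials (Section \ref{sec:linear}). For the polarization $L$, this condition
is a discrete form of Minkowski's first inequality, with numbers of lattice points in
place of volumes. The difficult subseries are those which omit few monomials. We treat
them in Section \ref{sec:layers}, by moving the facets of the polytope one lattice step
at a time, in an order prescribed by Minkowski's inequality. The continuous inequality
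leaves a factor $n$ to spare, while passing to lattice points costs a factor of about
$e^{n^2/k}$. This explains the value $n^2/\log n$. Theorem \ref{thmB} is proved in Section
\ref{sec:powers}, and the examples are constructed in Sections \ref{sec:counter} and
\ref{sec:sharp}.

\medskip

Several toric cases were already known. Semistability on $\pr^n$ is due to Flenner
\cite{Fle}, and stability on the blow-up of $\pr^n$ along a linear subspace to Mir\'o-Roig
and Salat-Molt\'o \cite{MRSM}. For smooth surfaces, including del Pezzo and Hirzebruch
surfaces, see Torres-L\'opez and Zamora \cite{TLZ}. Theorem \ref{thmA}(1) is an easy
complement to their results, included to make the answer complete. In the other
direction, Devey, Hering, Jochemko and S\"u\ss\ \cite{DHJS} showed that on toric surfaces
stability can fail for a suitably chosen polarization. Sarkar \cite{Sar} found unstable
syzygy bundles on smooth varieties of Picard number one, which are not toric.

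\subsubsection*{Notation}

Toric varieties are normal, and we refer to \cite{CLS} for standard facts about them. We
write $T$ for the torus and $\Lambda\cong\ZZ^n$ for its character lattice. For a torsion
free sheaf $E$ we set $\deg_HE=c_1(E)\cdot H^{n-1}$ and $\mu(E)=\deg_HE/\rk E$.
\emph{Unstable} means not semistable. Volumes are normalized so that the lattice has
covolume $1$. On a translate of a rational hyperplane we use the lattice induced on that
hyperplane. Logarithms are natural.

\section{Preliminary results on polytopes and lattice points}\label{sec:prelim}

Let $P\subset\Lambda_\RR$ be a lattice polytope of dimension $n\ge2$. For a facet $F$, let
$\ell_F$ be the affine function which vanishes on $F$, is nonnegative on $P$, and maps
$\Lambda$ onto $\ZZ$. For a nonempty compact set $K$ we put $\delta_F(K)=\min_K\ell_F$.
For a vector $e=(e_F)$ of nonnegative real numbers we put
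\[
P(e)=\{x\mid \ell_F(x)\ge e_F\text{ for all }F\},\qquad F(e)=P(e)\cap\{\ell_F=e_F\}.
\]
The set $F(e)$ may be empty, and $\vol F(e)$ denotes its $(n-1)$-dimensional volume.

We write $V(K,K')$ for the mixed volume $V(K,K',\dots,K')$ of two compact convex sets.
We use the following classical facts \cite[Chapters 5 and 7]{Sch}. The mixed volume is
Minkowski linear in $K$. It is positive if $K$ contains a segment and $K'$ has nonempty
interior. \emph{Minkowski's first inequality} states that
\begin{equation}\label{mink}
V(K,K')^n\ge\vol K\cdot(\vol K')^{n-1}.
\end{equation}
If $P(e)$ has nonempty interior, the expression of $V$ through support functions gives
\begin{equation}\label{facets}
V(K,P(e))=\vol P(e)+\frac1n\sum_F\bigl(e_F-\delta_F(K)\bigr)\vol F(e).
\end{equation}
Finally, the \emph{Brunn--Minkowski inequality} gives, for $0<t<1$,
\begin{equation}\label{BM}
\vol\bigl((1-t)K+tK'\bigr)\ge(\vol K)^{1-t}(\vol K')^t .
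\end{equation}

We need to compare volumes with numbers of lattice points.

\begin{definition}
For $\lambda>d\ge1$, let $\beta(d,\lambda)$ be the infimum of
$|\operatorname{int}K\cap\ZZ^d|/\vol K$ over all compact convex sets $K\subset\RR^d$ which
contain a real translate of $\lambda\Delta$, for some $d$-dimensional lattice simplex
$\Delta$.
\end{definition}

Note that $\beta(d,\lambda)$ is nondecreasing in $\lambda$.

\begin{lemma}\label{count}
\begin{enumerate}
\item If $K\subset\RR^d$ is compact and convex and $\Delta$ is a $d$-dimensional lattice
simplex, then $|K\cap\ZZ^d|\le\vol(K+d\Delta)$.
\item If $P_0\subset\RR^d$ is a $d$-dimensional lattice polytope and $k\ge1$ is an
integer, then $|kP_0\cap\ZZ^d|\le e^{d(d+1)/(2k)}\vol(kP_0)$.
\item We have $\beta(d,\lambda)\ge(1-d/\lambda)^d$.
\item We have $\beta(d,d^2/\log d)\ge d^{-1/2-o(1)}$ as $d\to\infty$.
\end{enumerate}
\end{lemma}

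\begin{proof}
After a translation, write $\Delta=\conv(0,v_1,\dots,v_d)$. The parallelepiped
$\Pi=\{\sum\theta_iv_i\mid0\le\theta_i<1\}$ is contained in $d\Delta$. It is a fundamental
domain for a sublattice of index $d!\vol\Delta$.

(1) The set $\Pi$ contains a measurable fundamental domain for $\ZZ^d$. Its translates by
the points of $K\cap\ZZ^d$ are disjoint, have volume $1$, and lie in $K+d\Delta$.

(2) By triangulating, we may assume $P_0=\Delta$. A lattice point of $k\Delta$ is the sum
of a lattice point of $\Pi$ and of a vector $\sum b_iv_i$, with $b_i\in\ZZ_{\ge0}$ and
$\sum b_i\le k$. Hence the number of these points is at most
\[
d!\vol\Delta\cdot\binom{k+d}{d}=\vol(k\Delta)\prod_{i=1}^d\Bigl(1+\frac ik\Bigr)
\le e^{d(d+1)/(2k)}\vol(k\Delta).
\]

(3) and (4). Suppose $x+\lambda\Delta\subset K$, and let $d/2<\rho\le d$. The set
$K'=(1-\rho/\lambda)K+(\rho/\lambda)x$ satisfies $K'+\rho\Delta\subset K$. Choose
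$\theta\in[0,1)^d$ uniformly at random, and let $Z$ be the number of lattice points of
$\operatorname{int}K'+\sum\theta_iv_i$. The vector $\sum\theta_iv_i$ is uniformly
distributed modulo $\ZZ^d$, so the mean of $Z$ is $\vol K'=(1-\rho/\lambda)^d\vol K$.

If $\sum\theta_i\le\rho$, then $Z\le|\operatorname{int}K\cap\ZZ^d|$. In all cases, (1)
gives $Z\le\vol(K+d\Delta)\le(1+d/\lambda)^d\vol K$. Therefore
\[
\beta(d,\lambda)\ge\Bigl(1-\frac\rho\lambda\Bigr)^d
-\Bigl(1+\frac d\lambda\Bigr)^d\operatorname{Prob}\Bigl(\sum\theta_i>\rho\Bigr).
\]
For $\rho=d$ we get (3). For (4), take $d$ large, $\lambda=d^2/\log d$ and
$\rho=d/2+\sqrt{d\log d}$. The first term is $d^{-1/2-o(1)}$. Hoeffding's inequality
\cite{Hoe} gives $\operatorname{Prob}(\sum\theta_i>d/2+t)\le e^{-2t^2/d}$ for $t>0$, so
the second term is at most $d\cdot d^{-2}$.
\end{proof}

\begin{remark}
Estimates such as (1)--(3) are well known; see \cite{FL}, and \cite{WX} for a much more
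general form of (2). Point (4) is needed only for the sharp constant in Theorem
\ref{thmB}(2).
\end{remark}

\section{Linear stability and monomial subseries}\label{sec:linear}

Assume $n\ge2$. Let $P$ be the polytope of $(X,L)$, and put $A=P\cap\Lambda$ and $N=|A|$.
Then $H^0(L)=\CC^A$ has a basis of $T$-eigenvectors $s_a$, $a\in A$. The divisor of $s_a$
is $\sum_F\ell_F(a)D_F$, where $D_F$ is the invariant prime divisor corresponding to $F$.

For $S\subset A$ with $|S|\ge2$, let
\[
M_S=\ker\bigl(\CC^S\otimes\oo_X\to L\bigr).
\]
It has rank $|S|-1$. It is saturated in $M_L$, because $M_L/M_S$ embeds in
$\CC^{A\setminus S}\otimes\oo_X$. The fixed divisor of the subseries $\CC^S$ is
$\sum\delta_F(S)D_F$. Hence $\deg_HM_S=-w_H(S)\deg_HL$, where
\[
w_H(S)=1-\frac{\sum_F\delta_F(S)\,D_F\cdot H^{n-1}}{L\cdot H^{n-1}} .
\]
We have $L^n=n!\vol P$ and $D_F\cdot L^{n-1}=(n-1)!\vol F$. So, by \eqref{facets},
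\begin{equation}\label{wL}
w_L(S)=1-\frac{\sum_F\delta_F(S)\vol F}{n\vol P}=\frac{V(\conv S,P)}{\vol P}\in(0,1].
\end{equation}

The next result says that the sheaves $M_S$ detect stability. On $\pr^n$ it is a case of
Brenner's criterion for monomial syzygy bundles \cite{Bre}, of which Coand\u a \cite{Coa}
gave an elementary proof. The inequality in it is a monomial analogue of Mumford's linear
stability \cite{Mum}, which is compared with slope stability on curves in \cite{MS}. The
reduction to invariant subsheaves is standard (cf.\ \cite{Koo}), but we include it since
$X$ may be singular.

\begin{proposition}\label{criterion}
The bundle $M_L$ is semistable (resp.\ stable) with respect to $H$ if and only if every
$S\subset A$ with $2\le|S|<N$ satisfies
\begin{equation}\label{lin}
\frac{|S|-1}{N-1}\le w_H(S)\qquad(\text{resp. }<).
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{lin} means $\mu(M_S)\le\mu(M_L)$ (resp.\ $<$), so it is necessary.
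Conversely, suppose that $M_L$ is not stable, and let $\mu$ be the maximal slope of a
nonzero subsheaf. It is enough to find a proper subset $S$ with $\mu(M_S)=\mu$.

\smallskip
\noindent\textbf{Claim:} There is a $T$-invariant saturated subsheaf $0\ne E\ne M_L$ of
slope $\mu$.
\smallskip

If $M_L$ is unstable, its maximal destabilizing subsheaf will do. Otherwise, let
$E_0\ne M_L$ be a stable saturated subsheaf of slope $\mu$. The saturation $E$ of
$\sum_{t\in T}tE_0$ is invariant and has slope $\mu$. Suppose that $E=M_L$. If a subsheaf
of slope $\mu$ meets the stable sheaf $tE_0$ nontrivially, the intersection has slope
$\mu$, and hence has full rank in $tE_0$. We can thus choose successively
$t_1,\dots,t_r$, with $r\ge2$, so that $\bigoplus t_iE_0\to M_L$ is injective and has full
rank. Both sheaves are reflexive and have the same degree, so this map is an isomorphism.

On the other hand, $M_L$ is simple. Indeed $H^1(L^{-1})=0$, as $n\ge2$
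\cite[Theorem 9.2.7]{CLS}. So any endomorphism of $M_L$ extends to an endomorphism $g$ of
$\CC^A\otimes\oo_X$, which induces a scalar $c$ on $L$. Then $g-c$ maps
$\CC^A\otimes\oo_X$ to $M_L$, and it vanishes because $H^0(M_L)=0$. This contradiction
proves the claim.

\smallskip
Among the sheaves $E$ as in the claim and the sets $S$ with $E\subset M_S$, choose a pair
with $|S|$ minimal. Over $T$ the sheaf $E$ is a subbundle, determined by its fibre $U$ at
the identity. Normalizing the $s_a$ to agree at the identity, we have
\[
U\subset\CC^S_0:=\Bigl\{u\in\CC^S\Bigm|\sum u_a=0\Bigr\}.
\]
By invariance and minimality, no coordinate $u_a$, $a\in S$, vanishes identically on $U$.

Suppose $U\ne\CC^S_0$. Then some linear form $\sum c_au_a$, with the $c_a$ not all equal,
vanishes on $U$. Subtracting a constant from the $c_a$, we may assume $c_{a_0}=0$ for some
$a_0\in S$. The diagonal endomorphism $c=(c_a)$ of $\CC^S\otimes\oo_X$ commutes with $T$,
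and $0\ne cU\subset\CC^S_0$. So the evaluation map $cE\to L$ vanishes at the identity,
hence on $T$, hence on $X$. Thus $cE$ is a nonzero invariant subsheaf of
$M_{S\setminus\{a_0\}}$. It is a quotient of the semistable sheaf $E$, so its slope is at
least $\mu$. Its saturation therefore contradicts the minimality of $|S|$.

Hence $U=\CC^S_0$. The saturated subsheaves $E$ and $M_S$ agree on $T$, so they are
equal, and $S\ne A$.
\end{proof}

For surfaces, the inequalities \eqref{lin} can be checked on a curve section. Restriction
to such a curve is the method of \cite{Cam,TLZ}, and the estimate we use there is the
usual one for linear stability (cf.\ \cite{Mum} and \cite[Section 3]{MS}).

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
If $n=1$, then $M_L\cong\oo_{\pr^1}(-1)^{\oplus\deg L}$. Let $n=2$. A general $C\in|L|$ is
a smooth connected curve lying in the smooth locus of $X$. Let $g$ be its genus, and let
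$d=L^2$. Since $K_X\cdot L<0$, we have $d>2g-2$. As $H^1(\oo_X)=0$, it follows that
\[
N-1=h^0(L|_C)=d-g+1>d/2 .
\]
Let $2\le|S|<N$. The equation of $C$ involves all the $s_a$, so $\CC^S$ injects into the
space of sections of $G=L(-\sum\delta_F(S)D_F)|_C$. This line bundle has degree $wd$,
where $w=w_L(S)\in(0,1]$. If $G$ is special, Clifford's theorem gives
$|S|-1\le wd/2<w(N-1)$. Otherwise $|S|-1\le wd-g\le w(d-g)<w(N-1)$. We conclude by
Proposition \ref{criterion}.
\end{proof}

\section{The lattice points omitted by a subseries}\label{sec:layers}

From now on $P_0$ denotes the polytope of $L$, and the notation $P$, $A$, $N$ refers to
$L^k$. Thus $P=kP_0$. Formula \eqref{wL} still applies, since $w_H$ does not change when
$H$ is replaced by a power.

The following estimate is the main step towards Theorem \ref{thmB}. A set $S$ misses
$\delta_F(S)$ lattice layers parallel to each facet $F$. We would like each layer to
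contribute about $\vol F$ points to $A\setminus S$. Layers coming from different facets
overlap, however, and the point is to count them in a suitable order.

\begin{proposition}\label{layers}
Let $S\subset A$ be nonempty, and put $Q=\conv S$ and $\delta_F=\delta_F(S)$. Let $0<s<1$
and $m>1$ be real numbers such that $\lambda:=(1-1/m)k>n-1$. Set
\[
c=\frac{\vol\bigl((1-s)P+sQ\bigr)}{\vol P}\in(0,1].
\]
Then
\[
|A\setminus S|\ge\frac sm\,c^{1/m}\,\beta(n-1,\lambda)\sum_F\delta_F\vol F .
\]
\end{proposition}

\begin{proof}
Write $\kappa=c^{1/m}\beta(n-1,\lambda)$. For a vector $e=(e_F)$ of nonnegative integers,
let
\[
Z_F(e)=\{a\in\Lambda\mid\ell_F(a)=e_F,\ \ \ell_G(a)>e_G\text{ for all facets }G\ne F\}
\subset A .
\]

\noindent\textbf{Claim:} If $e\ne0$ and $me_G\le s\delta_G$ for all $G$, there is a facet
$F$ with $e_F>0$ and $|Z_F(e)|\ge\kappa\vol F$.
\smallskip

The polytope $K=P(me)$ contains $(1-s)P+sQ$. So we can write $\vol K=\rho^n\vol P$, with
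$c\le\rho^n\le1$. By \eqref{facets} and \eqref{mink},
\[
\frac mn\sum_Fe_F\vol F(me)=V(P,K)-\vol K\ge\rho^{n-1}(1-\rho)\vol P .
\]
Since $\delta_F(K)\ge me_F$, the same two formulas give
\[
\frac mn\sum_Fe_F\vol F\le\vol P-V(K,P)\le(1-\rho)\vol P .
\]
Comparing these inequalities, we find a facet $F$ with $e_F>0$ and
\[
\vol F(me)\ge\rho^{n-1}\vol F\ge c\vol F .
\]
Now consider
\[
B=\Bigl(1-\frac1m\Bigr)F+\frac1mF(me).
\]
It lies in the hyperplane $\ell_F=e_F$, which contains lattice points because $e_F$ is an
integer. By \eqref{BM}, we have $\vol B\ge c^{1/m}\vol F$. As $F$ is $k$ times a lattice
polytope, $B$ contains a translate of $\lambda\Delta$ for some lattice simplex $\Delta$ of
dimension $n-1$. Hence the relative interior of $B$ contains at least $\kappa\vol F$
lattice points.

Each of these points can be written as $(1-1/m)x+y/m$, with $x$ in the relative interior
of $F$ and $y\in F(me)$. For $G\ne F$ we have $\ell_G(x)>0$ and $\ell_G(y)\ge me_G$. So
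the point lies in $Z_F(e)$, and the claim is proved.

\smallskip
Start from the vector with entries $e_F=\lfloor s\delta_F/m\rfloor$. As long as $e\ne0$,
choose $F$ as in the claim, record the set $Z_F(e)$, and decrease $e_F$ by $1$. When $e=0$
is reached, record also $Z_F(0)$ for each $F$ with $\delta_F>0$. The set $Z_F(0)$ consists
of the lattice points in the relative interior of $F$, so it too has at least
$\kappa\vol F$ elements.

Every recorded set $Z_F(e)$ has $e_F<\delta_F$, so it does not meet $S$. The recorded sets
are pairwise disjoint. Indeed, suppose that $Z_F(e)$ is recorded with $e\ne0$, and let
$e'$ be any later vector. Every $a\in Z_F(e)$ satisfies $\ell_G(a)>e'_G$ for all $G$,
including $G=F$, so it lies in no $Z_G(e')$. The sets $Z_F(0)$ are clearly disjoint from
one another.

Finally, a facet with $\delta_F>0$ is used
$\lfloor s\delta_F/m\rfloor+1\ge s\delta_F/m$ times. Adding up the cardinalities gives the
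statement.
\end{proof}

\section{Stability of the syzygy bundles of high powers}\label{sec:powers}

Put $\varepsilon=n/k$. In the next two lemmas we assume
\[
n\ge3,\qquad\varepsilon\le1/40 .
\]
We fix $S\subset A$ with $2\le|S|<N$, and write $Q=\conv S$ and $w=w_L(S)$. Our aim is the
inequality
\begin{equation}\label{goal}
|S|-1<w(N-1).
\end{equation}
The polytope $\varepsilon P=nP_0$ contains $n\Delta$ for some lattice simplex $\Delta$ of
dimension $n$. So Lemma \ref{count} gives, for every compact convex set $K$,
\begin{equation}\label{upperK}
|K\cap\Lambda|\le\vol(K+\varepsilon P),
\end{equation}
and it also gives
\begin{equation}\label{boundsN}
(1-\varepsilon)^n\vol P\le N\le e^{(n+1)\varepsilon/2}\vol P .
\end{equation}

\begin{lemma}\label{small}
If $w\le3/4$ or $|S|\le3N/4$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
If $w>3/4$ and $|S|\le3N/4$, then $|S|-1<\frac34(N-1)<w(N-1)$.

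Suppose $w\le3/4$. Let $t=\lfloor3/(4w)\rfloor$, so that $x=tw$ lies in $[3/8,3/4]$. The
$t$-fold sum $S+\dots+S$ is contained in $tQ\cap\Lambda$. It has at least $t(|S|-1)+1$
elements, as one sees by ordering the group $\Lambda$. Moreover
$V(tQ+\varepsilon P,P)=(x+\varepsilon)\vol P$. By \eqref{upperK}, \eqref{mink} and
\eqref{boundsN},
\[
t(|S|-1)+1\le\vol(tQ+\varepsilon P)\le(x+\varepsilon)^n\vol P
\le\Bigl(\frac{x+\varepsilon}{1-\varepsilon}\Bigr)^nN .
\]
The coefficient of $N$ is at most $\bigl((40x+1)/39\bigr)^3$. This is at most $x$ for
$x=3/8$ and for $x=3/4$, hence on the whole interval by convexity. Therefore
$t(|S|-1)\le xN-1<x(N-1)$, and we divide by $t$.
\end{proof}

\begin{lemma}\label{large}
Let $m\ge2$, and put
\[
\gamma=\frac{n}{m(1+\varepsilon)}\cdot
\left[\frac34\Bigl(\frac{1-\varepsilon}{1+\varepsilon}\Bigr)^n\right]^{1/m}\cdot
\beta\bigl(n-1,(1-\tfrac1m)k\bigr)\cdot e^{-(n+1)\varepsilon/2}.
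\]
If $\gamma\ge1$ and $|S|>3N/4$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
We apply Proposition \ref{layers} with $s=1/(1+\varepsilon)$. By \eqref{upperK} and
\eqref{boundsN},
\[
c=\frac{\vol(Q+\varepsilon P)}{(1+\varepsilon)^n\vol P}
\ge\frac{|S|}{(1+\varepsilon)^n\vol P}
\ge\frac34\Bigl(\frac{1-\varepsilon}{1+\varepsilon}\Bigr)^n .
\]
By \eqref{wL} and \eqref{boundsN},
\[
\sum_F\delta_F(S)\vol F=n(1-w)\vol P\ge n(1-w)\,e^{-(n+1)\varepsilon/2}N .
\]
Hence $N-|S|\ge\gamma(1-w)N$, and so $|S|\le wN$. If $w<1$, this gives
$|S|-1\le wN-1<w(N-1)$. If $w=1$, then \eqref{goal} is just the assumption $|S|<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}(1) we may assume $n\ge3$. By Proposition \ref{criterion} and the two
lemmas, it suffices to check that $\varepsilon\le1/40$ and that $\gamma\ge1$ for some
$m\ge2$.

(1) Here $n\varepsilon\le(\log n)/16$, so $\varepsilon\le(\log3)/48<1/40$. Take $m=2$.
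Lemma \ref{count}(3) gives $\beta(n-1,k/2)\ge(1-2\varepsilon)^{n-1}$. For
$\varepsilon\le1/40$ we have
\[
\log\frac{1+\varepsilon}{1-\varepsilon}\le2.02\,\varepsilon,\qquad
-\log(1-2\varepsilon)\le2.11\,\varepsilon .
\]
It follows that
\begin{align*}
\log\gamma&\ge\log\frac{\sqrt3\,n}4-\varepsilon-1.01\,n\varepsilon
-2.11\,(n-1)\varepsilon-\frac{(n+1)\varepsilon}2\\
&\ge\log n-0.84-3.62\,n\varepsilon\ \ge\ 0.77\log n-0.84 .
\end{align*}
This is positive for $n\ge3$.

(2) Here $n\varepsilon\le(\log n)/(1+\eta)$, so $\varepsilon\to0$ as $n\to\infty$. Take
$m=\log n$. We estimate the four factors of $\gamma$, uniformly in $k$. The first is
$n^{1-o(1)}$. The quantity in square brackets is at least $n^{-3}$ for large $n$, so the
second factor is at least $e^{-3}$. For large $n$ we have
$(1-1/m)k\ge(n-1)^2/\log(n-1)$, so the third factor is at least $n^{-1/2-o(1)}$ by Lemma
\ref{count}(4). The fourth is at least $n^{-1/(2+2\eta)-o(1)}$. Thus
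\[
\gamma\ge n^{\frac12-\frac1{2+2\eta}-o(1)},
\]
which exceeds $1$ when $n$ is large in terms of $\eta$.
\end{proof}

\begin{remark}
In terms of polytopes, we have proved the following. For $k$ as in Theorem \ref{thmB},
every lattice polytope $Q\subsetneq P=kP_0$ of positive dimension satisfies
\[
\frac{|Q\cap\Lambda|-1}{|P\cap\Lambda|-1}<\frac{V(Q,P)}{\vol P}.
\]
\end{remark}

\section{Projective bundles and counterexamples}\label{sec:counter}

We now construct subsheaves which destabilize for all polarizations at once. We write
line bundles additively in this section, and start with a simple observation.

\begin{lemma}\label{allH}
Let $L'$ be ample and $G$ globally generated on a smooth projective toric variety. Suppose
that $L'-G$ is effective, and that $xL'-G$ is $\mathbb Q$-effective for a positive
rational number
\[
x<\frac{h^0(G)-1}{h^0(L')-1}.
\]
Then $M_{L'}$ is unstable with respect to every polarization.
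\end{lemma}

\begin{proof}
A nonzero section of $L'-G$ gives an inclusion $M_G\subset M_{L'}$. For every ample $H$ we
have $\deg_HG\le x\deg_HL'$, and therefore
\[
\mu(M_G)=-\frac{\deg_HG}{h^0(G)-1}>-\frac{\deg_HL'}{h^0(L')-1}=\mu(M_{L'}).\qedhere
\]
\end{proof}

Let $\mathbb F_1$ be the blow-up of $\pr^2$ at a point. Let $h$ be the pull-back of a line
and $f$ the class of a fibre of the ruling. Then $h$ and $f$ are globally generated, $h+f$
is ample, and $h-f$ is effective. For integers $a,b\ge0$,
\begin{equation}\label{F1}
h^0(ah+bf)=\frac{(a+1)(a+2)}2+b(a+1).
\end{equation}

\begin{example}
On $\mathbb F_1$ take $L_0=100h+f$ and $L_1=h+300f$. Let
$\pi\colon X=\pr(L_0\oplus L_1)\to\mathbb F_1$ be the projective bundle and $L=\oo_X(1)$,
with $\pi_*L=L_0\oplus L_1$. Then $X$ is a smooth toric threefold, $L$ is ample, and both
$L-\pi^*L_i$ are effective. By \eqref{F1}, $h^0(L)=5252+603=5855$. The line bundle
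\[
G=65h+36f=L_0-35(h-f)=\frac{19464\,L_0+3535\,L_1}{29999}
\]
has $h^0(G)=4587$. Since
\[
\frac{19464+3535}{29999}<0.77<\frac{4586}{5854},
\]
Lemma \ref{allH} applies to $\pi^*G$. So $M_L$ is unstable for every polarization.
\end{example}

The general construction follows the same pattern.

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $Y=\mathbb F_1\times(\pr^1)^{k-1}$, and let $p_i$ be the pull-back of a point from the
$i$-th factor $\pr^1$. Put $p=\sum p_i$ and $\Theta=h+f+p$, so that $\Theta$ is ample. Let
$r=n-k-1\ge k$, and let $q$ be a large multiple of $2k$. Define
\[
G_0=q^2h,\qquad G_i=q^2p_i\ \ (0<i<k),\qquad G_k=q^3f,\qquad G_i=0\ \ (k<i\le r).
\]
Let $\pi\colon X\to Y$ be the projectivization of $\bigoplus_{i=0}^r\oo_Y(\Theta+G_i)$, and
let $L=\oo_X(1)$. Then $X$ is a smooth toric variety of dimension $n$. The line bundle $L$
is ample, hence very ample, and each $L-\pi^*G_i$ is effective.

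We have
\[
h^0(kL)=\sum_zh^0\Bigl(Y,\,k\Theta+\sum_iz_iG_i\Bigr),
\]
where $z$ runs over the vectors in $\ZZ_{\ge0}^{r+1}$ with sum $k$. We estimate the terms
as $q\to\infty$, using \eqref{F1} and the K\"unneth formula. There are three cases.
\begin{itemize}
\item[(A)] Some $z_i$ with $0<i<k$ vanishes. The term is $O(q^5)\cdot O(q^{2k-4})$.
\item[(B)] We have $z_0=0$. The term is $O(q^3)\cdot O(q^{2k-2})$.
\item[(C)] We have $z_0=\dots=z_{k-1}=1$. The term is $\frac12q^{2k+2}+O(q^{2k})$.
\end{itemize}
Hence $h^0(kL)=\frac12q^{2k+2}+O(q^{2k+1})$.

Now put $\theta=1/(2k)$, and consider the globally generated line bundle
\[
G=(1-\theta)q^2h+\theta q^2f+q^2p .
\]
By \eqref{F1}, $h^0(G)=\frac12(1-\theta^2)q^{2k+2}+O(q^{2k})$. Thus
\[
\frac{h^0(\pi^*G)-1}{h^0(kL)-1}\longrightarrow1-\theta^2\qquad(q\to\infty).
\]
We can write $G$ in two ways:
\[
G=\sum_{i=0}^{k-1}G_i-\theta q^2(h-f)
=(1-\theta)G_0+\sum_{i=1}^{k-1}G_i+\frac\theta qG_k .
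\]
The first shows that $kL-\pi^*G$ is effective. The second shows that $x\cdot kL-\pi^*G$ is
$\mathbb Q$-effective for
\[
x=\frac{k-\theta+\theta/q}k\longrightarrow1-2\theta^2 .
\]
So Lemma \ref{allH} applies when $q$ is large.
\end{proof}

\section{Unstable powers, and sharpness of the bound}\label{sec:sharp}

It remains to prove Theorem \ref{thmC}, and we may assume $\eta<1/8$. In both examples the
lattice points of $P$ are much sparser near one facet than on average. We use the
convention that $\binom ab=0$ for integers $a<b$.

\begin{proposition}\label{simplex}
Let $n\ge3$ and $k\ge1$, and suppose that
\begin{equation}\label{binom}
k(n-2)\binom k{n-1}<\sum_{i=0}^{n-3}\binom{k+i+1}n .
\end{equation}
Let $q=(n-2)j$, and let $(X,L)$ be given by the simplex of Reeve type
\[
P_0=\conv\bigl(0,u_1,\dots,u_{n-1},(1,\dots,1,q)\bigr)\subset\RR^n,
\]
where the $u_i$ are the standard basis vectors. If the integer $j$ is large enough, then
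$M_{L^k}$ is unstable with respect to every polarization.
\end{proposition}

\begin{proof}
Since $P_0$ is a simplex, $X$ has Picard number one. So it suffices to consider the
polarization $L$.

We count the lattice points of $P=kP_0$ at height $x_n=q(l+\tau)$, where $l\ge0$ is an
integer and $\tau\in\{1/q,\dots,(q-1)/q\}$. They are the points
\[
(l+\tau)(1,\dots,1,q)+\sum_{\nu=1}^{n-1}(b_\nu+1-\tau)u_\nu
\]
with $b_\nu\in\ZZ_{\ge0}$ and $\sum b_\nu\le k-l-(n-1)+(n-2)\tau$. Their number is
$\binom{k-l+i}{n-1}$, where $i=\lfloor(n-2)\tau\rfloor$. Each $i\in\{0,\dots,n-3\}$ occurs
for $j+O(1)$ values of $\tau$, as $j\to\infty$. The heights divisible by $q$ contribute
$O(1)$ points. Summing over $l$, we get
\[
N=j\sum_{i=0}^{n-3}\binom{k+i+1}n+O(1).
\]
Let $S=\{a\in A\mid a_n\ge j\}$. The same count gives $N-|S|=j\binom k{n-1}+O(1)$.

The facet $F=P\cap\{x_n=0\}$ has $\delta_F(S)\ge j$, and $n\vol P=kq\vol F$. So
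\eqref{wL} and \eqref{binom} give, for large $j$,
\[
1-w_L(S)\ge\frac j{kq}=\frac1{k(n-2)}>\frac{N-|S|}{N-1}.
\]
Hence $S$ violates \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
It is enough to check \eqref{binom} for every $k$ in the given range, as a single $j$ then
works for all of them.

If $2\le k\le n-2$, the left hand side is zero and the last term on the right is positive.
If $k\ge n-1$, then
\[
\binom{k+i+1}n=\frac{k+i+1}n\binom{k+i}{n-1}
\ge\frac kn\Bigl(1+\frac ik\Bigr)^{n-1}\binom k{n-1}.
\]
So \eqref{binom} holds as soon as the mean of $(1+i/k)^{n-1}$ over $0\le i\le n-3$ exceeds
$n$. For $k\le(1-\eta)n^2/\log n$ and $i\ge(1-\eta/2)n$, we have
\[
\Bigl(1+\frac ik\Bigr)^{n-1}\ge n^{\frac{1-\eta/2}{1-\eta}-o(1)}.
\]
These indices form a proportion $\eta/2-o(1)$ of all indices, so the mean exceeds $n$ for
large $n$.
\end{proof}

The varieties just constructed are singular. Smooth examples are obtained from towers of
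projective bundles.

\begin{proposition}\label{tower}
Let $n\ge3$, $r=\lfloor(n-1)/2\rfloor$ and $k_0\ge1$. Suppose that
\begin{equation}\label{prod}
\prod_{i=1}^{r-1}\Bigl(1+\frac i{k_0}\Bigr)>n .
\end{equation}
Then there are a smooth projective toric variety of dimension $n$ and a very ample $L$
such that $M_{L^k}$ is unstable with respect to $L$ for all $1\le k\le k_0$.
\end{proposition}

\begin{proof}
Let $r'=n-1-r\in\{r,r+1\}$. Let $\Delta_r$ be the standard $r$-simplex, with barycentric
coordinates $z_1,\dots,z_{r+1}$. For positive integers $b$ and $t$, put
\[
P_0=\bigl\{(z,y,x)\in\Delta_r\times\RR\times\RR^{r'}\bigm|
0\le y\le t,\ \ 0\le x_i\le1+y+bz_i\ \ (1\le i\le r')\bigr\}.
\]
This lattice polytope is combinatorially the product of $\Delta_r$ and a cube. At each
vertex, the facet normals form a block triangular matrix of determinant $\pm1$. So $P_0$
defines a smooth toric variety with a very ample line bundle $L$.

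Fix $k\le k_0$, and let $F$ be the facet $y=0$ of $P=kP_0$. It does not depend on $t$. The
sum of $z_1\cdots z_{r'}$ over the lattice points of $k\Delta_r$ is $\binom{k+r}{n-1}$, and
its integral over $k\Delta_r$ is $k^{n-1}/(n-1)!$. Hence
\[
\lim_{b\to\infty}\frac{|F\cap\Lambda|}{\vol F}
=\binom{k+r}{n-1}\frac{(n-1)!}{k^{n-1}}\le1+\frac rk .
\]
For the inequality, note that the binomial coefficient vanishes if $k<r'$. Otherwise use
$(k+i)(k-i)\le k^2$ in the product $(k+r)\cdots(k-r'+1)$. On the other hand, for fixed $b$,
\[
\lim_{t\to\infty}\frac{N-1}{\vol P}=\binom{k+r}r\frac{r!}{k^r}
=\prod_{i=1}^r\Bigl(1+\frac ik\Bigr).
\]
By \eqref{prod}, we can choose first $b$ and then $t$ so large that, for all $k\le k_0$,
\[
\frac{|F\cap\Lambda|}{N-1}<\frac{\vol F}{n\vol P}.
\]
The set $S=A\setminus F$ has $\delta_F(S)=1$. By \eqref{wL}, it violates \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
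For $k_0=(\frac18-\eta)n^2/\log n$, the logarithm of the product in \eqref{prod} is
\[
(1+o(1))\frac{n^2}{8k_0}=\frac{1+o(1)}{1-8\eta}\log n .
\]
So Proposition \ref{tower} applies for large $n$.
\end{proof}

For stability with respect to $L$, the threshold on smooth toric varieties thus also has
order $n^2/\log n$, although we have not determined the constant. If we ask only for
semistability with respect to some polarization, our results place the threshold for
smooth varieties between $(n-1)/2$ and $(1+o(1))n^2/\log n$.

\begin{question}
Is there a constant $C$ such that, for every ample $L$ on a smooth projective toric variety
of dimension $n$ and every $k\ge Cn$, the bundle $M_{L^k}$ is semistable for some
polarization?
\end{question}

\end{document}
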